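\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[left=3.2cm,right=3.2cm,top=2.75cm,bottom=2.5cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathbb{R}^{2\times2}_{\mathrm{sym}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bd}{\mathrm{BD}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\sobo}{\mathrm{W}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\Lw}{\mathrm{L}^{1}_{\mathrm{w}^{*}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Frel}{\mathscr{F}_{0}^{*}}
\newcommand{\tocean}{\tau_{\mathrm{ocean}}}
\newcommand{\mres}{\mathbin{\llcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
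\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof for Hibler's model]{A short existence proof for Hibler's sea ice model in the singular limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denk, Gmeineder and Hieber have shown that the momentum balance of Hibler's sea ice model with the unregularized stress has variational solutions of bounded deformation. We give a short, self-contained proof of their theorem. The relaxed Hibler energy, boundary term included, is a supremum of countably many continuous affine functionals on $\lebe^{2}$. Replacing this supremum by a soft maximum of $n$ terms turns the momentum balance into an ordinary differential equation, and one limit passage yields the solution. The proof uses no approximation of competitors, no compact embedding and no theory of maximal monotone operators. It also gives uniqueness and a $\bd$-bound that is uniform in time, and it admits initial data without compact support.
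\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model}
Hibler \cite{Hib79} describes sea ice as a two-dimensional continuum with a viscous-plastic rheology. For constant mass and pressure, and without convection and Coriolis forces, the horizontal velocity $u$ obeys the momentum balance
\begin{equation}\label{eq:hibler}
\begin{cases}
\partial_{t}u=\T^{*}\sigma+f+\tocean(u),\quad\sigma\in\partial F(\T u)&\text{in }\Omega_{T}:=(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=u_{0}&\text{in }\Omega.
\end{cases}
\end{equation}
Here the Hibler deformation $\T u$ is an invertible linear function of the symmetric gradient, $f$ collects wind and gravity, and $\tocean$ is the ocean drag, cut off at large velocities. The plastic stress corresponds to $F(z)=\frac{P}{2}|z|$, where $P$ is the pressure. Since $F$ grows only linearly, $\T u$ may be a measure, and the boundary condition survives only as a penalty term in a relaxed energy.

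Regularized or truncated stresses were analysed by Brandt et al.\ \cite{BDHH22}, Liu et al.\ \cite{LTT22} and Dingel \& Disser \cite{DD25}. For the unregularized problem \eqref{eq:hibler}, Denk, Gmeineder \& Hieber \cite{DGH25} introduced variational solutions in the spirit of Lichnewsky \& Temam \cite{LT78} and proved that they exist. The purpose of this paper is a simpler proof of that theorem.

\subsection{Main result, earlier work and outline}
The precise hypotheses are given in Section \ref{sec:statement}. Informally, we prove the following.
\begin{itemize}
\item \textbf{Main result} (Theorem \ref{thm:main} and Corollary \ref{cor:equation}). \emph{For every initial velocity of bounded deformation, \eqref{eq:hibler} has exactly one variational solution. It has a square integrable time derivative and satisfies the relaxed evolution equation.}
\end{itemize}
This contains \cite[Theorems 5.2 and 5.19]{DGH25}. We comment on the method and on its sources.

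\smallskip
(i) \textbf{Approximation from below.} The proof in \cite{DGH25} adds a viscosity, smooths the stress and mollifies the initial datum, and then removes these three approximations in turn. Its approximate problems only accept competitors with zero trace. General competitors are recovered by a bulk approximation of the boundary term \cite[Theorem 4.4]{DGH25}, which is the most technical part of that work. Our approximate energies are smooth on all of $\lebe^{2}$ and lie \emph{below} the relaxed energy. The approximate problems are therefore ordinary differential equations, and every competitor is admissible from the start.

\smallskip
(ii) \textbf{One estimate and one limit.} Testing with the time derivative gives all the bounds we need. The strong convergence required by the drag follows by using the weak limit as a competitor. This takes the place of the Aubin--Lions lemma, and the non-compactness of $\bd(\Omega)\hookrightarrow\lebe^{2}$, see \cite[Remark 5.7]{DGH25}, plays no role. Apart from textbook analysis, we only use the embedding and the trace theorem for $\bd$. Both are already needed to state the result.

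\smallskip
(iii) \textbf{Earlier work.} Treating linear growth flows as convex gradient flows in $\lebe^{2}$ is classical; see Andreu, Caselles \& Maz\'on \cite{ACM04}. The closest work is by Meyer \cite{Mey23}, who covers the symmetric gradient and Dirichlet conditions for the flow without forces. He identifies the relaxed energy with a dual functional, describes its subdifferential, and obtains the flow from the K\=omura--Brezis theorem. Combining such a description of the energy with the perturbation theory of Brezis \cite[Chapter III]{Bre73} is another route to existence for \eqref{eq:hibler}. We replace that theory, with its resolvents and Yosida approximations, by the explicit formula \eqref{eq:softmax}. Schneider \cite{Sch26} also defines Hibler's dissipation by duality. He treats degenerate coefficients and the quadratic drag, which we do not, and obtains by time discretization weak solutions that need not have a time derivative.

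The individual devices below are known. The dual description of convex functions of measures goes back to Goffman \& Serrin \cite{GS64} and Demengel \& Temam \cite{DT84}, and our proof of it follows the localization argument in \cite[Section 2.6]{AFP00}. Extension by zero is used for the boundary term in \cite[Corollary 4.2]{DGH25}. The soft maximum is a standard tool in optimization, see Nesterov \cite{Nes05}. The energy estimate is that of \cite{Bre73}, and the limit passage is an instance of the stability of gradient flows under Mosco convergence, see Attouch \cite{Att84}. Our contribution is to combine them into a direct proof.

\smallskip
Section \ref{sec:prelims} fixes notation. The existence proof consists of Section \ref{sec:energy} and Section \ref{sec:existence}. Uniqueness and the relaxed equation follow in Section \ref{sec:consequences}. Section \ref{sec:viscous}, on which nothing else depends, shows that the viscous approximations of \cite{DGH25} converge to the same solution.

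\section{Function spaces and integrands}\label{sec:prelims}

\subsection{General notation}
Throughout, $T>0$ and $\Omega\subset\R^{2}$ is open and bounded, with Lipschitz boundary and outer unit normal $\nu$. We write $H:=\lebe^{2}(\Omega;\R^{2})$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Elements of $\sobo^{1,2}(0,T;H)$ are identified with their continuous representatives. Matrices carry the Hilbert--Schmidt product, and $a\odot b:=\frac12(a\otimes b+b\otimes a)$.

\subsection{Functions of bounded deformation}
The space $\bd(\Omega)$ consists of all $u\in\lebe^{1}(\Omega;\R^{2})$ whose distributional symmetric gradient $\E u$ is a finite measure. Its norm is $\|u\|_{\bd}:=\|u\|_{\lebe^{1}}+|\E u|(\Omega)$. A map $v\colon(0,T)\to\bd(\Omega)$ belongs to $\Lw(0,T;\bd(\Omega))$ if $\int_{0}^{T}\|v(t)\|_{\bd}\dif t<\infty$ and $v$ is weakly* measurable. The latter means that the integrals of $\hold_{0}(\Omega)$-functions against $v(t)$ and $\E v(t)$ are measurable in $t$. We use two classical facts.

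\begin{lemma}[{\cite{Str73,TS80,Bab15}}]\label{lem:BD}
We have $\bd(\Omega)\subset H$. Moreover, there is a bounded linear trace operator $\tr_{\partial\Omega}\colon\bd(\Omega)\to\lebe^{1}(\partial\Omega;\R^{2})$ such that
\[
\int_{\Omega}\sigma\cdot\mathrm{d}\E u+\int_{\Omega}u\cdot\operatorname{div}\sigma\dif x=\int_{\partial\Omega}\sigma\cdot(\tr_{\partial\Omega}u\odot\nu)\dif\mathscr{H}^{1}
\]
for all $u\in\bd(\Omega)$ and $\sigma\in\hold^{1}(\R^{2};\RR)$.
\end{lemma}

Let $e>0$ be the aspect ratio of the yield ellipse, and let $M$ be the self-adjoint automorphism of $\RR$ which multiplies trace-free matrices by $\sqrt2/e$ and the unit matrix by $\sqrt2$. In the notation of \cite{DGH25},
\[
\T u:=M[\E u],\qquad\T^{*}\sigma:=\operatorname{div}M[\sigma],\qquad a\otimes_{\T}b:=M[a\odot b].
\]
For $u\in\bd(\Omega)$, let $\T u=\mathscr{T}u\,\mathscr{L}^{2}+\T^{s}u$ be the Lebesgue decomposition, and define a measure on $\R^{2}$ by
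\[
\mu_{u}:=\T u\mres\Omega-(\tr_{\partial\Omega}u\otimes_{\T}\nu)\,\mathscr{H}^{1}\mres\partial\Omega.
\]
Lemma \ref{lem:BD}, applied to $M[\sigma]$, gives
\begin{equation}\label{eq:green}
\int_{\R^{2}}\sigma\cdot\mathrm{d}\mu_{u}=-\langle u,\T^{*}\sigma\rangle\qquad\text{for all }\sigma\in\hold^{1}(\R^{2};\RR).
\end{equation}
Thus $\mu_{u}$ is the Hibler deformation of the extension of $u$ by zero.

\subsection{Convex integrands}
We fix a convex function $F\colon\RR\to\R$ with
\begin{equation}\label{eq:F}
F(0)=0,\qquad c_{1}|z|-c_{2}\leq F(z)\leq c_{3}(1+|z|)\quad\text{for all }z\in\RR,
\end{equation}
where $c_{1},c_{3}>0$ and $c_{2}\geq0$. Its recession function is $F^{\infty}(z):=\lim_{t\to\infty}F(tz)/t=\sup_{t>0}F(tz)/t$. Taking supporting affine functions $z\mapsto\xi_{j}\cdot z-b_{j}$ of $F$ at a countable dense set of points, we have $b_{j}\geq0$ and
\begin{equation}\label{eq:affine}
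F(z)=\sup_{j}\,(\xi_{j}\cdot z-b_{j}),\qquad F^{\infty}(z)=\sup_{j}\,\sup_{t>0}\,(\xi_{j}\cdot z-b_{j}/t)=\sup_{j}\,\xi_{j}\cdot z.
\end{equation}
In particular $|\xi_{j}|\leq c_{3}$, so that $F$ and $F^{\infty}$ are $c_{3}$-Lipschitz.

\section{The relaxed energy and its approximation from below}\label{sec:energy}

\subsection{Representation by stresses}
The relaxed Hibler energy of $u\in\bd(\Omega)$ is
\[
\Frel[u]:=\int_{\Omega}F(\mathscr{T}u)\dif x+\int_{\Omega}F^{\infty}\Big(\frac{\mathrm{d}\T^{s}u}{\mathrm{d}|\T^{s}u|}\Big)\dif|\T^{s}u|+\int_{\partial\Omega}F^{\infty}(-\tr_{\partial\Omega}u\otimes_{\T}\nu)\dif\mathscr{H}^{1}.
\]
Since $F^{\infty}$ is positively $1$-homogeneous, the last two terms combine into one involving the singular part $\mu_{u}^{s}$ of $\mu_{u}$:
\begin{equation}\label{eq:energy}
\Frel[u]=\int_{\Omega}F(\mathscr{T}u)\dif x+\int_{\R^{2}}F^{\infty}\Big(\frac{\mathrm{d}\mu_{u}^{s}}{\mathrm{d}|\mu_{u}^{s}|}\Big)\dif|\mu_{u}^{s}|.
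\end{equation}
Hence $|\Frel[u]|\leq C\|u\|_{\bd}$. We put $\Phi:=\Frel$ on $\bd(\Omega)$ and $\Phi:=+\infty$ on $H\setminus\bd(\Omega)$.

\begin{proposition}\label{prop:sup}
There are continuous affine functionals $\ell_{1},\ell_{2},\ldots$ on $H$, with $\ell_{1}$ constant, such that $\Phi=\sup_{k}\ell_{k}$. Moreover,
\begin{equation}\label{eq:coercive}
c_{1}|\T u|(\Omega)\leq\Phi(u)+c_{2}\mathscr{L}^{2}(\Omega)\qquad\text{for all }u\in\bd(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Call a smooth pair $(\sigma,b)\colon\R^{2}\to\RR\times\R$ \emph{admissible} if $\sigma(x)\cdot z-b(x)\leq F(z)$ for all $x$ and $z$. For $u\in H$, put
\[
\ell_{\sigma,b}(u):=-\langle u,\T^{*}\sigma\rangle-\int_{\Omega}b\dif x,\qquad\Psi(u):=\sup_{(\sigma,b)\text{ admissible}}\ell_{\sigma,b}(u).
\]
We show that $\Psi=\Phi$. The pair $(\sigma,c_{2})$ is admissible whenever $\sigma\in\hold_{c}^{\infty}(\Omega;\RR)$ and $|\sigma|\leq c_{1}$. So if $\Psi(u)<\infty$, the Riesz representation theorem gives $u\in\bd(\Omega)$, and \eqref{eq:coercive} holds with $\Psi$ in place of $\Phi$.

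Now let $u\in\bd(\Omega)$. Admissibility implies $\sigma(x)\cdot z\leq F^{\infty}(z)$ by scaling, and so $\Psi(u)\leq\Phi(u)$ by \eqref{eq:green} and \eqref{eq:energy}. For the converse, let $\lambda:=\mathscr{L}^{2}\mres\Omega+|\mu_{u}^{s}|$, and let $g_{j}$ be a Borel density of $\xi_{j}\cdot\mu_{u}-b_{j}\mathscr{L}^{2}\mres\Omega$ with respect to $\lambda$. The two summands of $\lambda$ are mutually singular. Hence $g_{j}=\xi_{j}\cdot\mathscr{T}u-b_{j}$ holds $\mathscr{L}^{2}$-a.e.\ in $\Omega$, and $g_{j}=\xi_{j}\cdot\mathrm{d}\mu_{u}^{s}/\mathrm{d}|\mu_{u}^{s}|$ holds $|\mu_{u}^{s}|$-a.e. By \eqref{eq:affine}, \eqref{eq:energy} and monotone convergence,
\[
\Phi(u)=\int\sup_{j}g_{j}\dif\lambda=\lim_{N\to\infty}\int\max_{j\leq N}g_{j}\dif\lambda.
\]
Fix $N$ and split $\R^{2}$ into disjoint Borel sets $A_{1},\ldots,A_{N}$ such that $g_{j}$ realizes the maximum on $A_{j}$. Given compact sets $K_{j}\subset A_{j}$, choose smooth $\varphi_{j}\geq0$ with $\sum_{j}\varphi_{j}=1$ and $\varphi_{j}=1$ on $K_{j}$. The pair $(\sigma,b):=\sum_{j}\varphi_{j}(\xi_{j},b_{j})$ is admissible, and \eqref{eq:green} yields
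\[
\Psi(u)\geq\ell_{\sigma,b}(u)=\int\sum_{j\leq N}\varphi_{j}g_{j}\dif\lambda\geq\int\max_{j\leq N}g_{j}\dif\lambda-2\int_{\R^{2}\setminus\bigcup_{j}K_{j}}\max_{j\leq N}|g_{j}|\dif\lambda.
\]
By inner regularity, the last integral can be made arbitrarily small. Thus $\Psi(u)\geq\Phi(u)$.

Finally, $H\times\R$ is a separable metric space, so countably many of the open sets $\{(u,t):\ell_{\sigma,b}(u)>t\}$ have the same union as all of them. The corresponding functionals, together with $\ell_{1}:=\ell_{0,c_{2}}$, have supremum $\Phi$.
\end{proof}

In particular, $\Phi$ is bounded below, and $\Phi\circ v$ is measurable for every measurable $v\colon(0,T)\to H$.

\subsection{Soft maxima}
For $n\in\mathbb{N}$ and $a\in H$, we define
\begin{equation}\label{eq:softmax}
\Phi_{n}(a):=\frac1n\log\Big(\frac1n\sum_{k=1}^{n}\exp\big(n\,\ell_{k}(a)\big)\Big).
\end{equation}

\begin{lemma}\label{lem:softmax}
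The functionals $\Phi_{n}\colon H\to\R$ have the following properties.
\begin{enumerate}
\item\label{item:smooth} $\Phi_{n}$ is smooth and convex, and $\nabla\Phi_{n}\colon H\to H$ is globally Lipschitz.
\item\label{item:below} $-c_{0}\leq\Phi_{n}\leq\Phi$, with $c_{0}$ independent of $n$.
\item\label{item:liminf} If $a_{n}\rightharpoonup a$ in $H$, then $\Phi(a)\leq\liminf_{n}\Phi_{n}(a_{n})$. The same holds along subsequences.
\end{enumerate}
\end{lemma}

\begin{proof}
The second derivative of $y\mapsto\log\sum_{k}\exp y_{k}$ in the direction $h\in\R^{n}$ is $\sum_{k}p_{k}h_{k}^{2}-(\sum_{k}p_{k}h_{k})^{2}$, where $p_{k}=\exp y_{k}/\sum_{i}\exp y_{i}$. This lies in $[0,|h|^{2}]$, which proves \ref{item:smooth}. Next,
\[
\ell_{k}-\frac{\log n}{n}\leq\Phi_{n}\leq\Phi\qquad\text{for }k\leq n.
\]
The choice $k=1$ gives \ref{item:below}. For \ref{item:liminf}, we obtain $\liminf_{n}\Phi_{n}(a_{n})\geq\lim_{n}\ell_{k}(a_{n})=\ell_{k}(a)$ and take the supremum over $k$.
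\end{proof}

\section{Variational solutions}\label{sec:main}

\subsection{Notion of solution and main theorem}\label{sec:statement}
In addition to \eqref{eq:F}, we assume that
\begin{equation}\label{eq:data}
u_{0}\in\bd(\Omega),\qquad f,U\in\lebe^{2}(0,T;H),\qquad\tocean(u)=\widetilde\eta(U-u),
\end{equation}
where $\widetilde\eta\colon\R^{2}\to\R^{2}$ is Lipschitz with constant $L$. These hypotheses are weaker than those of \cite{DGH25}. There, $F$ is also $\hold^{1}$ away from the origin, $u_{0}$ has compact support, and $U\in\lebe^{\infty}(0,T;H)$. The drag there is $\widetilde\eta(y)=c\,\eta(|y|)Ry$, with a rotation $R$ and a $\hold^{1}$-function $\eta$ that equals $s^{-\gamma}$, $0<\gamma<1$, for large $s$. This map is Lipschitz because $\eta(s)$ and $s\eta'(s)$ are bounded.

We abbreviate $B(t,a):=f(t)+\widetilde\eta(U(t)-a)$ and write $B(u)$ for $t\mapsto B(t,u(t))$. Then
\begin{equation}\label{eq:B}
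B(\cdot,a)\in\lebe^{2}(0,T;H),\qquad\|B(t,a)-B(t,a')\|\leq L\|a-a'\|\qquad\text{for all }a,a'\in H.
\end{equation}

\begin{definition}[{\cite[Definition 5.1]{DGH25}}]\label{def:sol}
A map $u\in\Lw(0,T;\bd(\Omega))\cap\lebe^{\infty}(0,T;H)$ is a \emph{variational solution} of \eqref{eq:hibler} if the following hold.
\begin{enumerate}
\item For a.e.\ $s\in(0,T)$ and all $v\in\Lw(0,T;\bd(\Omega))\cap\sobo^{1,2}(0,T;H)$,
\begin{equation}\label{eq:VI}
\begin{split}
\int_{0}^{s}\big(\langle\partial_{t}v,v-u\rangle+\Frel[v]\big)\dif t&\geq\int_{0}^{s}\big(\Frel[u]+\langle B(u),v-u\rangle\big)\dif t\\
&\quad+\tfrac12\|u(s)-v(s)\|^{2}-\tfrac12\|u_{0}-v(0)\|^{2}.
\end{split}
\end{equation}
\item $\frac1t\int_{0}^{t}\|u(s)-u_{0}\|\dif s\to0$ as $t\searrow0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:F} and \eqref{eq:data}. Then \eqref{eq:hibler} has exactly one variational solution $u$. It satisfies $u\in\sobo^{1,2}(0,T;H)$, $u(0)=u_{0}$ and $\sup_{t}\|u(t)\|_{\bd}<\infty$. Moreover,
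\begin{equation}\label{eq:strong}
\int_{0}^{s}\Phi(u)\dif t\leq\int_{0}^{s}\big(\Phi(v)+\langle\partial_{t}u-B(u),v-u\rangle\big)\dif t
\end{equation}
for all $s\in[0,T]$ and all $v\in\lebe^{2}(0,T;H)$.
\end{theorem}

\subsection{Proof of existence}\label{sec:existence}
Constants $C$ do not depend on $n$ or on time.

\smallskip
\emph{Step 1. Approximate solutions.} By Lemma \ref{lem:BD}, $u_{0}\in H$. Consider the ordinary differential equation
\begin{equation}\label{eq:ode}
\partial_{t}u_{n}=B(u_{n})-\nabla\Phi_{n}(u_{n}),\qquad u_{n}(0)=u_{0},
\end{equation}
in $H$. By \eqref{eq:B} and Lemma \ref{lem:softmax}\ref{item:smooth}, its right-hand side is globally Lipschitz in $u_{n}$ and square integrable in $t$. Picard iteration therefore gives a solution $u_{n}\in\sobo^{1,2}(0,T;H)$. Since $\Phi_{n}$ is convex and $\Phi_{n}\leq\Phi$, we have for a.e.\ $t$
\begin{equation}\label{eq:VIn}
\Phi_{n}(u_{n})\leq\Phi(a)+\langle\partial_{t}u_{n}-B(u_{n}),a-u_{n}\rangle\qquad\text{for all }a\in H.
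\end{equation}

\smallskip
\emph{Step 2. The a priori estimate.} We multiply \eqref{eq:ode} by $2\partial_{t}u_{n}$ and integrate. Young's inequality and $\Phi_{n}(u_{0})\leq\Phi(u_{0})<\infty$ give
\[
\int_{0}^{s}\|\partial_{t}u_{n}\|^{2}\dif t+2\Phi_{n}(u_{n}(s))\leq2\Phi(u_{0})+\int_{0}^{s}\|B(u_{n})\|^{2}\dif t.
\]
By \eqref{eq:B}, $\|B(t,u_{n}(t))\|^{2}\leq2\|B(t,u_{0})\|^{2}+2L^{2}T\int_{0}^{t}\|\partial_{t}u_{n}\|^{2}$. As $\Phi_{n}\geq-c_{0}$, Gronwall's lemma yields
\[
\|u_{n}\|_{\sobo^{1,2}(0,T;H)}\leq C,\qquad\Phi_{n}(u_{n}(t))\leq C\quad\text{for all }t\in[0,T].
\]
Along a subsequence, $u_{n}\rightharpoonup u$ in $\sobo^{1,2}(0,T;H)$, and hence $u_{n}(t)\rightharpoonup u(t)$ in $H$ for every $t$. Thus $u(0)=u_{0}$ and, by Lemma \ref{lem:softmax}\ref{item:liminf},
\begin{equation}\label{eq:liminf}
\Phi(u(t))\leq\liminf_{n\to\infty}\Phi_{n}(u_{n}(t))\leq C\qquad\text{for all }t\in[0,T].
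\end{equation}

\smallskip
\emph{Step 3. Strong convergence.} We choose $a=u(t)$ in \eqref{eq:VIn} and use \eqref{eq:B} to find
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|u_{n}-u\|^{2}\leq L\|u_{n}-u\|^{2}+r_{n},\qquad r_{n}:=\Phi(u)-\Phi_{n}(u_{n})+\langle B(u)-\partial_{t}u,u_{n}-u\rangle.
\]
By \eqref{eq:liminf} and $u_{n}(t)\rightharpoonup u(t)$, the positive parts $r_{n}^{+}$ tend to zero a.e.\ in $(0,T)$. They are bounded by the integrable function $C(1+\|B(u)-\partial_{t}u\|)$. Gronwall's lemma and dominated convergence give
\[
\sup_{0\leq t\leq T}\|u_{n}(t)-u(t)\|^{2}\leq2\exp(2LT)\int_{0}^{T}r_{n}^{+}\dif t\longrightarrow0.
\]

\smallskip
\emph{Step 4. Conclusion.} Let $v\in\lebe^{2}(0,T;H)$, put $a=v(t)$ in \eqref{eq:VIn} and integrate over $(0,s)$. In $\lebe^{2}(0,T;H)$, we have $\partial_{t}u_{n}\rightharpoonup\partial_{t}u$, whereas $u_{n}\to u$ and $B(u_{n})\to B(u)$ strongly. So we may pass to the limit on the right-hand side. On the left-hand side we use Fatou's lemma and \eqref{eq:liminf}. This proves \eqref{eq:strong}. If $v\in\sobo^{1,2}(0,T;H)$, then
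\[
\int_{0}^{s}\langle\partial_{t}u,v-u\rangle\dif t=\int_{0}^{s}\langle\partial_{t}v,v-u\rangle\dif t-\tfrac12\|u(s)-v(s)\|^{2}+\tfrac12\|u_{0}-v(0)\|^{2},
\]
and \eqref{eq:strong} turns into \eqref{eq:VI}, for every $s$.

By \eqref{eq:liminf} and \eqref{eq:coercive}, $\sup_{t}\|u(t)\|_{\bd}<\infty$. Since $u\in\hold([0,T];H)$, the integrals of $\hold_{c}^{\infty}(\Omega)$-functions against $u(t)$ and $\E u(t)$ are continuous in $t$. By the $\bd$-bound, this extends to $\hold_{0}(\Omega)$-functions, so $u\in\Lw(0,T;\bd(\Omega))$. Part (b) of Definition \ref{def:sol} holds by continuity. Hence $u$ is a variational solution with all the stated properties. \qed

\begin{remark}
Write $\ell_{k}=\ell_{\sigma_{k},\beta_{k}}$. Then $-\nabla\Phi_{n}(a)=\T^{*}\sum_{k\leq n}p_{k}\sigma_{k}$, where the weights $p_{k}$ are proportional to $\exp(n\ell_{k}(a))$ and sum to one. So \eqref{eq:ode} is the momentum balance with a regularized stress, namely a weighted average of $n$ fixed smooth stresses.
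\end{remark}

\subsection{Uniqueness and the relaxed evolution equation}\label{sec:consequences}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:main}]
Let $w$ be any variational solution. We use $u$ as a competitor in the inequality \eqref{eq:VI} for $w$, and $w$ as a competitor in \eqref{eq:strong}. On adding the two inequalities, the energies and time derivatives cancel. For a.e.\ $s$, there remains
\[
\tfrac12\|u(s)-w(s)\|^{2}\leq\int_{0}^{s}\langle B(u)-B(w),u-w\rangle\dif t\leq L\int_{0}^{s}\|u-w\|^{2}\dif t.
\]
By Gronwall's lemma, $w=u$.
\end{proof}

The next statement is \cite[Theorem 5.19]{DGH25}. As there, it follows by a first variation. A product is read as zero wherever its second factor vanishes.

\begin{corollary}\label{cor:equation}
Suppose in addition that $F$ and $F^{\infty}$ are differentiable away from the origin. Let $\varphi\in\Lw(0,T;\bd(\Omega))\cap\sobo^{1,2}(0,T;H)$ be such that, for a.e.\ $t$,
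\begin{enumerate}
\item $|\T^{s}\varphi|\ll|\T^{s}u|$,
\item $\mathscr{T}\varphi=0$ holds $\mathscr{L}^{2}$-a.e.\ on $\{\mathscr{T}u=0\}$,
\item $\tr_{\partial\Omega}\varphi=0$ holds $\mathscr{H}^{1}$-a.e.\ on $\{\tr_{\partial\Omega}u=0\}$.
\end{enumerate}
Then $\int_{0}^{T}\big(\langle\partial_{t}u,\varphi\rangle+D(t)\big)\dif t=\int_{0}^{T}\langle f+\tocean(u),\varphi\rangle\dif t$, where
\begin{align*}
D:=\int_{\Omega}F'(\mathscr{T}u)\cdot\mathscr{T}\varphi\dif x&+\int_{\Omega}(F^{\infty})'\Big(\frac{\mathrm{d}\T^{s}u}{\mathrm{d}|\T^{s}u|}\Big)\cdot\mathrm{d}\T^{s}\varphi\\
&-\int_{\partial\Omega}(F^{\infty})'(-\tr_{\partial\Omega}u\otimes_{\T}\nu)\cdot(\tr_{\partial\Omega}\varphi\otimes_{\T}\nu)\dif\mathscr{H}^{1}.
\end{align*}
\end{corollary}

\begin{proof}
By \eqref{eq:strong}, the function $\theta\mapsto\int_{0}^{T}\big(\Phi(u+\theta\varphi)+\theta\langle\partial_{t}u-B(u),\varphi\rangle\big)\dif t$ is minimal at $\theta=0$. Let $p$ and $q$ be the densities of $\T^{s}u$ and $\T^{s}\varphi$ with respect to $|\T^{s}u|$. By (a) and homogeneity, the interior singular term of $\Frel[u+\theta\varphi]$ equals $\int_{\Omega}F^{\infty}(p+\theta q)\dif|\T^{s}u|$. We have $|p|=1$, and $a\otimes_{\T}\nu\neq0$ for $a\neq0$. Together with (b) and (c), this shows that all three integrands of $\Frel[u+\theta\varphi]$ are a.e.\ differentiable at $\theta=0$. As $F$ and $F^{\infty}$ are Lipschitz, dominated convergence gives $\frac{\mathrm{d}}{\mathrm{d}\theta}\Phi(u+\theta\varphi)|_{\theta=0}=D$, with difference quotients bounded by $C\|\varphi(t)\|_{\bd}$. We may thus differentiate under the time integral too, and the claim follows.
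\end{proof}

\section{Convergence of viscous regularizations}\label{sec:viscous}

The solution has been obtained as a limit of the regularized problems \eqref{eq:ode}. For completeness, we show that it is also the limit of the viscous problems used in \cite{DGH25}.

\begin{proposition}\label{prop:viscous}
Let $u$ be as in Theorem \ref{thm:main}. Let $G_{j}\in\hold^{1}(\RR)$ be convex and of at most quadratic growth, with $G_{j}\geq F$ and $G_{j}\to F$ locally uniformly. Put $V:=\lebe^{2}(0,T;\sobo_{0}^{1,2}(\Omega;\R^{2}))$. Suppose that $w_{j}\in V\cap\sobo^{1,2}(0,T;H)$ satisfy $w_{j}(0)\to u_{0}$ in $H$ and
\begin{equation}\label{eq:viscous}
\int_{0}^{T}\Big(\langle\partial_{t}w_{j}-B(w_{j}),\psi\rangle+\int_{\Omega}G_{j}'(\T w_{j})\cdot\T\psi\dif x\Big)\dif t=0\qquad\text{for all }\psi\in V.
\end{equation}
Then $w_{j}\to u$ in $\hold([0,T];H)$.
\end{proposition}

The choice in \cite{DGH25} is $G_{j}(z)=\sqrt{\varepsilon_{j}+F(z)^{2}}+\frac{\delta_{j}}{2}|z|^{2}$, with mollified initial data. It converges to $F$ precisely when $F\geq0$, and it is then covered for arbitrary null sequences of the parameters. For general $F$, one may replace the square root by a mollification of $F$ with an even kernel.

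Only here do competitors have to be approximated. We use the standard device of mollifying with kernels shifted into the domain.

\begin{lemma}\label{lem:shift}
For small $r>0$, there are bounded linear maps $S_{r}\colon H\to\hold^{1}(\overline\Omega;\R^{2})$ with values in $\hold_{c}^{\infty}(\Omega;\R^{2})$ such that $\|S_{r}a\|\leq C\|a\|$ and $S_{r}a\to a$ in $H$ as $r\searrow0$. For $a\in\bd(\Omega)$, the quantity $(\Phi(S_{r}a)-\Phi(a))^{+}$ is at most $C\|a\|_{\bd}$ and tends to zero.
\end{lemma}

\begin{proof}
As $\partial\Omega$ is Lipschitz, there are a finite open cover $(O_{i})$ of $\overline\Omega$ and closed unit discs $Q_{i}$ with $(\overline\Omega\cap O_{i})+rQ_{i}\subset\Omega$ for small $r$. Choose $0\leq\psi_{i}\in\hold_{c}^{\infty}(O_{i})$ with $\sum_{i}\psi_{i}=1$ on $\overline\Omega$. Let $\rho^{i}$ be smooth probability densities supported in $Q_{i}$, and let $\rho_{r}^{i}:=r^{-2}\rho^{i}(\cdot/r)$. We extend $a$ by zero and put
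\[
S_{r}a:=\sum_{i}\psi_{i}\,(\rho_{r}^{i}*a).
\]
For small $r$, the compact sets $\operatorname{supp}\psi_{i}\cap(\overline\Omega+rQ_{i})$ lie in $\Omega$. This gives the first assertion.

Let $a\in\bd(\Omega)$. By \eqref{eq:green} and $\sum_{i}\nabla\psi_{i}=0$, we have in $\Omega$
\[
\T S_{r}a=\sum_{i}\psi_{i}\,(\rho_{r}^{i}*\mu_{a})+R_{r},\qquad R_{r}:=\sum_{i}(\rho_{r}^{i}*a-a)\otimes_{\T}\nabla\psi_{i}.
\]
Here $\|R_{r}\|_{\lebe^{1}}\leq C\|a\|_{\lebe^{1}}$ and $\|R_{r}\|_{\lebe^{1}}\to0$. Consider the signed measure
\[
m:=F(\mathscr{T}a)\mathscr{L}^{2}\mres\Omega+F^{\infty}\Big(\frac{\mathrm{d}\mu_{a}^{s}}{\mathrm{d}|\mu_{a}^{s}|}\Big)|\mu_{a}^{s}|.
\]
It is supported in $\overline\Omega$, has total mass $\Phi(a)$ and satisfies $|m|(\R^{2})\leq C\|a\|_{\bd}$. By \eqref{eq:affine}, $\xi_{j}\cdot\mu_{a}-b_{j}\mathscr{L}^{2}\leq m$ on $\R^{2}$. Convolving and taking the supremum over $j$, we get $F(\rho_{r}^{i}*\mu_{a})\leq\rho_{r}^{i}*m$. Since $F$ is convex and Lipschitz, and $\psi_{i}(\rho_{r}^{i}*m)$ is supported in $\Omega$,
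\[
\Phi(S_{r}a)\leq\sum_{i}\int_{\R^{2}}\psi_{i}\,(\rho_{r}^{i}*m)\dif x+c_{3}\|R_{r}\|_{\lebe^{1}}\leq\Phi(a)+Cr|m|(\R^{2})+c_{3}\|R_{r}\|_{\lebe^{1}}.
\]
The last step uses Fubini's theorem and $|\int\psi_{i}(y+x)\rho_{r}^{i}(x)\dif x-\psi_{i}(y)|\leq Cr$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:viscous}]
Fix $r$ and put $v:=S_{r}u\in V\cap\sobo^{1,2}(0,T;H)$ and $y:=w_{j}-v$. We test \eqref{eq:viscous} with $y$ on $(0,s)$. Convexity of $G_{j}$, the bound $G_{j}\geq F$ and $\tr_{\partial\Omega}w_{j}=0$ give
\[
\int_{0}^{s}\big(\Phi(w_{j})+\langle\partial_{t}w_{j}-B(w_{j}),y\rangle\big)\dif t\leq\int_{0}^{s}\int_{\Omega}G_{j}(\T v)\dif x\dif t.
\]
Adding \eqref{eq:strong} with competitor $w_{j}$, we obtain
\begin{align*}
\tfrac12\|y(s)\|^{2}\leq\tfrac12\|y(0)\|^{2}&+\int_{0}^{s}\langle\partial_{t}(u-v)+B(w_{j})-B(u),y\rangle\dif t\\
&+\int_{0}^{s}\Big(\langle\partial_{t}u-B(u),v-u\rangle+\int_{\Omega}G_{j}(\T v)\dif x-\Phi(u)\Big)\dif t.
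\end{align*}
We have $\|B(w_{j})-B(u)\|\leq L\|y\|+L\|v-u\|$. Since $\T v$ is bounded, $\int_{\Omega}G_{j}(\T v)\dif x\to\Phi(v)$ uniformly in $t$. With $\kappa_{r}:=\|S_{r}u-u\|_{\sobo^{1,2}(0,T;H)}$, Gronwall's lemma thus yields
\[
\limsup_{j\to\infty}\,\sup_{0\leq s\leq T}\|w_{j}(s)-u(s)\|^{2}\leq C\Big(\kappa_{r}^{2}+\kappa_{r}+\int_{0}^{T}\big(\Phi(S_{r}u)-\Phi(u)\big)^{+}\dif t\Big),
\]
where $C$ is independent of $r$. By Lemma \ref{lem:shift} and dominated convergence, the right-hand side tends to zero as $r\searrow0$.
\end{proof}

\begin{thebibliography}{BDHH22}

\bibitem[ACM04]{ACM04} F.~Andreu-Vaillo, V.~Caselles and J.~M.~Maz\'on, \emph{Parabolic quasilinear equations minimizing linear growth functionals}, Birkh\"auser, 2004.

\bibitem[AFP00]{AFP00} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

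\bibitem[Att84]{Att84} H.~Attouch, \emph{Variational convergence for functions and operators}, Pitman, 1984.

\bibitem[Bab15]{Bab15} J.-F.~Babadjian, Traces of functions of bounded deformation, \emph{Indiana Univ. Math. J.} 64 (2015), 1271--1290.

\bibitem[BDHH22]{BDHH22} F.~Brandt, K.~Disser, R.~Haller-Dintelmann and M.~Hieber, Rigorous analysis and dynamics of Hibler's sea ice model, \emph{J. Nonlinear Sci.} 32 (2022); arXiv:2104.01336.

\bibitem[Bre73]{Bre73} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem[DD25]{DD25} S.~Dingel and K.~Disser, Global existence and uniqueness for Hibler's visco-plastic sea-ice model, arXiv:2508.16537.

\bibitem[DGH25]{DGH25} R.~Denk, F.~Gmeineder and M.~Hieber, On the singular limit in Hibler's sea ice model, arXiv:2511.09327.

\bibitem[DT84]{DT84} F.~Demengel and R.~Temam, Convex functions of a measure and applications, \emph{Indiana Univ. Math. J.} 33 (1984), 673--709.

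\bibitem[GS64]{GS64} C.~Goffman and J.~Serrin, Sublinear functions of measures and variational integrals, \emph{Duke Math. J.} 31 (1964), 159--178.

\bibitem[Hib79]{Hib79} W.~D.~Hibler, A dynamic thermodynamic sea ice model, \emph{J. Phys. Oceanogr.} 9 (1979), 815--846.

\bibitem[LT78]{LT78} A.~Lichnewsky and R.~Temam, Pseudosolutions of the time-dependent minimal surface problem, \emph{J. Differential Equations} 30 (1978), 340--364.

\bibitem[LTT22]{LTT22} X.~Liu, M.~Thomas and E.~S.~Titi, Well-posedness of Hibler's dynamical sea-ice model, \emph{J. Nonlinear Sci.} 32 (2022); arXiv:2104.09264.

\bibitem[Mey23]{Mey23} D.~Meyer, Total $\mathbb{A}$-variation flows, arXiv:2310.15283.

\bibitem[Nes05]{Nes05} Yu.~Nesterov, Smooth minimization of non-smooth functions, \emph{Math. Program.} 103 (2005), 127--152.

\bibitem[Sch26]{Sch26} H.~Schneider, Weak solutions for the unregularised Hibler momentum equation with degenerate coefficients, arXiv:2609.12925.

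\bibitem[Str73]{Str73} M.~J.~Strauss, Variations of Korn's and Sobolev's inequalities, \emph{Proc. Sympos. Pure Math.} 23 (1973), 207--214.

\bibitem[TS80]{TS80} R.~Temam and G.~Strang, Functions of bounded deformation, \emph{Arch. Rational Mech. Anal.} 75 (1980), 7--21.

\end{thebibliography}

\end{document}
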